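\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Last}{\mathrm{Last}}

\title{A Short Proof that Chemical Reaction Networks\\
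Deterministically Compute Exactly the Semilinear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chemical reaction network (CRN) computes a function deterministically if, whatever reactions have occurred so far, it can still reach the correct output counts and keep them forever.
Chen, Doty, and Soloveichik proved that $f:\N^k\to\N^l$ can be computed in this way if and only if its graph is semilinear.
Both directions of their proof rest on the characterization of stably decidable predicates by Angluin, Aspnes, and Eisenstat, whose known proofs use convex geometry or the structure theory of vector addition systems.

We give a short proof that uses neither this characterization nor those tools.
The graph of a computable function has a pumping property that survives Boolean operations and translations.
The property therefore passes to the boundary of the graph, and a counting argument shows that the boundary in a suitable direction has lower dimension.
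For the converse, four kinds of reactions read off from the graph suffice.
The only theorem we quote is the classical equivalence between semilinear sets and Presburger formulas.
\end{abstract}

\section{Introduction}

Chemical reaction networks (CRNs) serve as a programming language for molecules in a well-mixed solution, and they can be compiled into systems of DNA strands~\cite{SSW10}.
A programmer has little control over the order in which reactions occur, so it is natural to ask what can be computed regardless of that order.
For example, from $x_1$ copies of $X_1$ and $x_2$ copies of $X_2$, the reaction $X_1+X_2\to Y$ always ends with $\min(x_1,x_2)$ copies of $Y$.

Chen, Doty, and Soloveichik~\cite{CDS} answered this question.
The functions $f:\N^k\to\N^l$ that CRNs compute deterministically are exactly the \emph{semilinear} ones, those whose graph is a finite union of sets of the form
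\begin{equation}\label{eq:linear}
\vb+\N\vu_1+\dots+\N\vu_t, \qquad \vb,\vu_1,\dots,\vu_t\in\N^{k+l}.
\end{equation}
Their proof reduces both directions to the corresponding theorem for predicates.
Semilinear predicates are decided by applying quantifier elimination and then building threshold and remainder protocols~\cite{AADFP06}.
The harder fact, that no other predicates can be decided, is due to Angluin, Aspnes, and Eisenstat~\cite{AAE06}; see~\cite{AAER07} for the full version.
They cover the ``yes'' and ``no'' inputs by finitely many cosets of monoids, and then analyze the hyperplanes that separate these cosets.
Another route goes through Leroux's theory of reachability sets of vector addition systems~\cite{Leroux12,EGLM17}; see~\cite[Section~3.4]{Esparza21}.
Later constructions for functions, which remove the leader~\cite{DH15} or tolerate reversed reactions~\cite{KD26}, also run predicate deciders as subroutines.

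We prove the characterization of functions directly and in full.
To see the obstacle, consider the set $\{(a,b)\in\N^2 \mid b\le\sqrt2\,a\}$.
It is a monoid but it is not semilinear, so a finite cover by cosets of monoids is not enough.
However, its upper boundary $\{(a,\lfloor\sqrt2\,a\rfloor) \mid a\in\N\}$ has no such cover: it is too sparse to contain a two-dimensional coset, and it does not lie on finitely many lines.
This suggests asking for a cover of the boundary as well.

We therefore use a form of the pumping property that is preserved by Boolean operations and translations.
If a set $A$ has it, then so do $A\setminus(A+\vv)$ and $A\setminus(A-\vv)$, the points where a walk with step $\vv$ enters and leaves $A$.
For a suitable $\vv$ these two sets are sparse.
Their cosets must then have lower dimension, so they are semilinear by induction, and together they determine $A$.
No cones or separating hyperplanes appear.

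For the converse, a leader molecule guesses one of the sets~\eqref{eq:linear} and spends the input on its defining vectors, producing output as it goes.
Any leftover input molecule allows the leader to take back its guess.
The network can halt only when it has written $(\vx,f(\vx))$ in the form~\eqref{eq:linear}.

Several ingredients come from earlier work.
The monoids in Lemma~\ref{lem:graph}, the device of adding input in batches, the finite cover by cosets, and the use of induction on dimension are from~\cite{AAE06,AAER07}.
Condition (P2) below resembles Leroux's well-directedness, and the sparseness estimate is a counting version of his observation that a finitely generated monoid minus a translate by one of its elements has lower dimension~\cite{Leroux13,GRE23}.
Recovering a set from its boundaries in a fixed direction is an idea from Muchnik's definability criterion~\cite{Muchnik03,BHMV94}, although we do not use the criterion.
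Searching until a check succeeds is the strategy of the first construction in~\cite{CDS}.
What we add is the closure argument that replaces the convex geometry, and a search that needs no predicate decider.

This paper concerns only which functions are computable.
The running-time bounds of~\cite{CDS} are separate results, and we do not reprove them.

\section{Preliminaries}

Vectors are compared coordinatewise, $\vx<\vy$ means $\vx\le\vy$ and $\vx\ne\vy$, and $\|\vx\|$ is the $\ell_1$ norm.
For sets of vectors, $A\pm B=\{\va\pm\vb \mid \va\in A,\ \vb\in B\}$.
A \emph{monoid} is a subset of $\Z^d$ that contains $\vzero$ and is closed under addition; it need not be finitely generated.
A \emph{coset} is a set $\vb+M$, where $\vb\in\Z^d$ and $M$ is a monoid.
A \emph{half-space} is a set $\{\vp\in\Z^d \mid \va\cdot\vp\ge t\}$ with $\va\in\Z^d$ and $t\in\Z$.
The complement of a half-space in $\Z^d$ is a half-space, and the integer points of an affine subspace of $\Q^d$ form a finite intersection of half-spaces.

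A subset of $\N^d$ is \emph{linear} if it equals $\vb+\N\vu_1+\dots+\N\vu_t$ for some $\vb,\vu_1,\dots,\vu_t\in\N^d$, and \emph{semilinear} if it is a finite union of linear sets.
A function $f:\N^k\to\N^l$ is \emph{semilinear} if its \emph{graph} $\{(\vx,f(\vx)) \mid \vx\in\N^k\}$ is semilinear.
We use the following theorem once.

\begin{theorem}[Ginsburg and Spanier~\cite{GS66}]\label{thm:GS}
A subset of $\N^d$ is semilinear if and only if it is definable by a first-order formula over $(\N,+)$.
\end{theorem}

We also use Dickson's lemma, in this form: every infinite sequence in $\N^d$ has an infinite subsequence along which each coordinate is either constant or strictly increasing.
(Treat the coordinates one at a time.)

\subsection{Chemical reaction networks}

A \emph{CRN} consists of a finite set $\Lambda$ of \emph{species} and a finite set of \emph{reactions} $\vr\to\vr'$, where $\vr,\vr'\in\N^\Lambda$.
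A \emph{configuration} is a vector $\vc\in\N^\Lambda$ of molecular counts.
For $J\subseteq\Lambda$, we identify $\N^J$ with the configurations containing only species from $J$.
The reaction $\vr\to\vr'$ is applicable to $\vc$ if $\vr\le\vc$, and it then yields $\vc-\vr+\vr'$.
We write $\vc\to^*\vc'$, and call $\vc'$ \emph{reachable} from $\vc$, if zero or more reactions lead from $\vc$ to $\vc'$.
Reachability is \emph{additive}: if $\vc\to^*\vc'$, then $\vc+\ve\to^*\vc'+\ve$ for all $\ve\in\N^\Lambda$.

\subsection{Stable computation of functions}

Our definitions are those of~\cite{CDS}.
A \emph{chemical reaction computer} (CRC) is a CRN with distinct \emph{input species} $X_1,\dots,X_k$ and \emph{output species} $Y_1,\dots,Y_l$, and an \emph{initial context} $\sigma\in\N^\Lambda$ containing no input species.
We identify $\vx\in\N^k$ with the corresponding configuration of input species.
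The \emph{initial configuration} on input $\vx$ is $\sigma+\vx$.
Let $\out(\vc)\in\N^l$ list the counts of the output species in $\vc$.

A configuration $\vc$ is \emph{stable} if $\out(\vc')=\out(\vc)$ whenever $\vc\to^*\vc'$.
The CRC \emph{stably} (or \emph{deterministically}) \emph{computes} $f:\N^k\to\N^l$ if, for all $\vx$, every configuration reachable from $\sigma+\vx$ can reach a stable configuration with output $f(\vx)$.
In that case every stable configuration reachable from $\sigma+\vx$ has output $f(\vx)$.

By additivity, reactions that change the output of $\vc$ also change the output of $\vc+\ve$.
Hence \emph{every configuration below a stable configuration is stable}.

\section{Every deterministically computable function is semilinear}
\label{sec:upper}

In this section we define a class of ``tame'' sets, show that it contains the graph of every stably computable function, and show that its members are semilinear.
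Intuitively, the set $W(\vp)$ in the next definition consists of steps that can be repeated indefinitely from $\vp$ without leaving $A$.

\begin{defn}
A set $A\subseteq\Z^d$ is \emph{pumpable} if each $\vp\in A$ can be assigned a finite union of monoids $W(\vp)$ so that
\begin{enumerate}
\item[(P1)] $\vp+W(\vp)\subseteq A$ for every $\vp\in A$, and
\item[(P2)] every infinite sequence in $A$ has an infinite subsequence $\vp_0,\vp_1,\dots$ with $\vp_j-\vp_i\in W(\vp_i)$ for all $i<j$.
\end{enumerate}
The set $A$ is \emph{tame} if both $A$ and $\Z^d\setminus A$ are pumpable.
\end{defn}

\begin{lem}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item[(a)] Every pumpable set is a finite union of cosets.
\item[(b)] Half-spaces are pumpable. If $A$ and $B$ are pumpable, then so are $A\cup B$, $A\cap B$, and $A+B$.
\item[(c)] The tame sets include the half-spaces and are closed under Boolean operations and translations.
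\end{enumerate}
\end{lem}

\begin{proof}
(a) As long as possible, choose $\vp_j\in A$ outside $\bigcup_{i<j}(\vp_i+W(\vp_i))$.
By (P2) this process stops, and by (P1) the union then equals $A$.

(b) For the half-space $\va\cdot\vp\ge t$, take $W(\vp)=\{\vu\in\Z^d \mid \va\cdot\vu\ge0\}$.
Condition (P2) holds because a sequence of integers bounded below has a nondecreasing subsequence.

For $A\cup B$, use $W_A$ on $A$ and $W_B$ on $B\setminus A$; every infinite sequence has infinitely many terms in one of these two sets.
For $A\cap B$, use $W_A(\vp)\cap W_B(\vp)$.
For $A+B$, fix for each $\vp$ a decomposition $\vp=\va+\vb$ with $\va\in A$ and $\vb\in B$, and use $W_A(\va)+W_B(\vb)$.
In the last two cases these are finite unions of monoids satisfying (P1), and (P2) follows by passing to a subsequence first for $A$ and then for $B$.

(c) This follows from (b) and De Morgan's laws.
For translations, note that a single point is a finite intersection of half-spaces.
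\end{proof}

The next lemma is the only place in this section where reactions appear.

\begin{lem}\label{lem:graph}
If a CRC stably computes $f:\N^k\to\N^l$, then the graph $F$ of $f$ is tame.
\end{lem}

\begin{proof}
For a configuration $\vc$ and a set $J\subseteq\Lambda$, let
\[
M(\vc,J)=\{(\vu,\out(\vw)) \mid \vu\in\N^k,\ \vw\in\N^J,\ \vc+\vu\to^*\vc+\vw\}.
\]
This is a monoid, since two such computations can be run in turn:
$\vc+\vu+\vu'\to^*\vc+\vw+\vu'\to^*\vc+\vw+\vw'$.

For each $\vc$ reachable from an initial configuration, fix a stable configuration $s(\vc)$ reachable from $\vc$.
Given a chain of inputs $\vx_0<\vx_1<\cdots$, we supply the input in batches and stabilize after each one:
\begin{equation}\label{eq:batches}
\vc_0=s(\sigma+\vx_0),\qquad \vc_{i+1}=s\bigl(\vc_i+(\vx_{i+1}-\vx_i)\bigr).
\end{equation}
By additivity and induction, these configurations are defined and satisfy
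\begin{equation}\label{eq:chain}
\sigma+\vx_i\to^*\vc_i
\qquad\text{and}\qquad
\vc_i+(\vx_j-\vx_i)\to^*\vc_j\quad\text{for } i<j.
\end{equation}
In particular, $\out(\vc_i)=f(\vx_i)$.
Let $S(\vx)$ be the set of last configurations $\vc_n$ obtained from chains $\vx_0<\dots<\vx_n=\vx$.
There are finitely many such chains, so $S(\vx)$ is finite.
Let $W(\vx,f(\vx))$ be the union of the monoids $M(\vc,J)$ over all $\vc\in S(\vx)$ and all $J\subseteq\Lambda$ such that every configuration in $\vc+\N^J$ is stable.
The choice $J=\emptyset$ always qualifies, so this union contains $\vzero$.

To check (P1), let $(\vu,\out(\vw))$ belong to one of these monoids, with $\vw$ as in its definition.
Then $\sigma+\vx+\vu\to^*\vc+\vu\to^*\vc+\vw$, and $\vc+\vw$ is stable.
Thus $f(\vx+\vu)=\out(\vc+\vw)=f(\vx)+\out(\vw)$, as required.

To check (P2), take an infinite sequence $\vp_i=(\vx_i,f(\vx_i))$.
By Dickson's lemma we may assume that it is constant, in which case we are done, or that $\vx_0<\vx_1<\cdots$.
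Define $\vc_i\in S(\vx_i)$ by~\eqref{eq:batches}.
Pass to a further subsequence along which the counts in $\vc_i$ of some set $J$ of species strictly increase and all other counts are constant.
Both~\eqref{eq:chain} and the membership $\vc_i\in S(\vx_i)$ continue to hold.
Every configuration in $\vc_i+\N^J$ lies below some $\vc_j$, so it is stable.
For $i<j$ we have $\vc_j-\vc_i\in\N^J$, so~\eqref{eq:chain} gives
\[
\vp_j-\vp_i=(\vx_j-\vx_i,\ \out(\vc_j-\vc_i))\in M(\vc_i,J)\subseteq W(\vp_i).
\]

Hence $F$ is pumpable.
A point outside $F$ has either an invalid input or the wrong output, so
\[
\Z^{k+l}\setminus F
=\bigl((\Z^k\setminus\N^k)\times\Z^l\bigr)\ \cup\
\Bigl(F+\bigl(\{\vzero\}\times(\Z^l\setminus\{\vzero\})\bigr)\Bigr).
\]
The two product sets are Boolean combinations of half-spaces.
By Lemma~\ref{lem:closure}, the complement of $F$ is pumpable too.
\end{proof}

It remains to show that tame sets are semilinear.
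As an example, consider the piece $\{(x_1,x_2,x_1) \mid 0\le x_1\le x_2\}$ of the graph of $\min$.
It is a union of segments with step $(1,0,1)$.
These segments start on the line where $x_1=0$ and end on the line where $x_1=x_2$, so two one-dimensional sets describe the whole piece.
The following proof finds such a description in general.

\begin{lem}\label{lem:tame}
Every tame set $A\subseteq\N^d$ is semilinear.
\end{lem}

\begin{proof}
We use induction on the dimension $r$ of an affine subspace $V\subseteq\Q^d$ containing $A$.
If $r=0$, then $A$ has at most one point.
Let $r\ge1$.

An affine subspace of dimension $m$ has $O(n^m)$ integer points of norm at most $n$, because some $m$ coordinates determine the others.
Call a set of integer points of $V$ \emph{sparse} if it has $O(n^{r-1})$ points of norm at most $n$.
Call a coset $\vb+M\subseteq V$ \emph{full} if $M$ contains $r$ linearly independent vectors.
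A full coset has $\Omega(n^r)$ points of norm at most $n$, so it is not sparse.
Any other coset in $V$ lies in an affine subspace of dimension less than $r$, so it is sparse.

\medskip\noindent
\emph{Step 1: every sparse tame set $B\subseteq A$ is semilinear.}
By Lemma~\ref{lem:closure}(a), $B$ is a finite union of cosets, and none of them is full.
So $B$ is covered by finitely many affine subspaces $V'$ of dimension less than $r$.
Each $B\cap V'$ is tame by Lemma~\ref{lem:closure}(c), and hence semilinear by induction.

\medskip\noindent
\emph{Step 2: $A$ has sparse boundaries in some direction.}
Write $A$ as a finite union of cosets, and choose a nonzero integer vector parallel to $V$ that has a positive coordinate.
For each full coset $\vb+M$ in the union, this vector is a rational combination of elements of $M$, so some positive integer multiple of it lies in the group $M-M$.
Let $\vv$ be a positive integer multiple that works for all these cosets at once, and define
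\[
\First=A\setminus(A+\vv),\qquad \Last=A\setminus(A-\vv).
\]

To show that $\First$ is sparse, it suffices to show that $C\setminus(C+\vv)$ is sparse for each coset $C=\vb+M$ in the union.
This is clear unless $C$ is full.
In that case write $\vv=\vu-\vu'$ with $\vu,\vu'\in M$.
Then $C+\vu=C+\vu'+\vv\subseteq C+\vv$, so $C\setminus(C+\vv)$ is contained in $T=C\setminus(C+\vu)$.
Since $C\supseteq C+\vu\supseteq C+2\vu\supseteq\cdots$, the sets
\[
T,\quad T+\vu,\quad\dots,\quad T+(n-1)\vu
\]
are pairwise disjoint subsets of $C$.
If $T$ has $t_n$ points of norm at most $n$, then $V$ therefore has at least $n\,t_n$ integer points of norm at most $n(1+\|\vu\|)$.
Thus $t_n=O(n^{r-1})$.
The same argument with $-\vv$ shows that $\Last$ is sparse.

\medskip\noindent
\emph{Step 3: the boundaries determine $A$.}
The sets $\First$ and $\Last$ are tame by Lemma~\ref{lem:closure}(c), so they are semilinear by Steps 1 and 2.
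We claim that
\begin{equation}\label{eq:segments}
\vp\in A\iff
(\exists\vq\in\First)(\exists t\in\N)\
\bigl[\,\vp=\vq+t\vv \ \text{ and }\ \vq+j\vv\notin\Last \text{ for all } 0\le j<t\,\bigr].
\end{equation}
Suppose $\vp\in A$.
Since $\vv$ has a positive coordinate, the walk $\vp,\vp-\vv,\vp-2\vv,\dots$ eventually leaves $A$.
Its last point before it first leaves is a suitable $\vq$.
Conversely, a walk with step $\vv$ that starts at $\vq\in A$ can leave $A$ only from a point of $\Last$.
This proves~\eqref{eq:segments}.
As $\vv$ is fixed and $\First$ and $\Last$ are definable over $(\N,+)$, so is $A$.
By Theorem~\ref{thm:GS}, $A$ is semilinear.
\end{proof}

\section{Every semilinear function is deterministically computable}
\label{sec:lower}

The CRC in the next lemma builds a point of the graph one vector at a time.
The leader $L_i$ records which linear set is being tried, and a token $U_{i,j}$ records one use of the $j$th vector of that set.
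A CRN cannot test that all tokens of an abandoned attempt have been removed.
Instead, we let any such token be converted back into input, which in turn allows a new attempt.

\begin{lem}\label{lem:construction}
Every semilinear function $f:\N^k\to\N^l$ is stably computed by a CRC.
\end{lem}

\begin{proof}
Write the graph of $f$ as $F_1\cup\dots\cup F_m$, where $F_i=\vb_i+\sum_j\N\vu_{i,j}$ and all $\vu_{i,j}$ are nonzero.
For $\vp=(\vx,\vy)\in\N^k\times\N^l$, let $\vp^X=\sum_a\vx(a)X_a$ and $\vp^Y=\sum_a\vy(a)Y_a$.
Each $\vu_{i,j}^X$ is nonzero, since otherwise $\vb_i$ and $\vb_i+\vu_{i,j}$ would be distinct points of the graph with the same input.

Besides the input and output species, the CRC has \emph{leaders} $L_0,\dots,L_m$ and \emph{tokens} $U_{i,j}$.
Its initial context is one copy of $L_0$.
For all $i\in\{1,\dots,m\}$ and all $j$, it has the reactions
\begin{align}
L_0+\vb_i^X &\to L_i+\vb_i^Y, \label{rxn:start}\\
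L_i+\vu_{i,j}^X &\to L_i+U_{i,j}+\vu_{i,j}^Y, \label{rxn:step}\\
L_i+X_a+\vb_i^Y &\to L_0+X_a+\vb_i^X && (1\le a\le k), \label{rxn:undo-start}\\
L_h+U_{i,j}+\vu_{i,j}^Y &\to L_h+\vu_{i,j}^X && (0\le h\le m,\ h\ne i). \label{rxn:undo-step}
\end{align}
Put $\vb_0=\vzero$, and let $\#X\in\N^k$ and $\#Y\in\N^l$ be the current input and output counts.
Every configuration reachable on input $\vx$ contains exactly one leader molecule $L_h$ and satisfies
\begin{equation}\label{eq:invariant}
(\vx-\#X,\ \#Y)=\vb_h+\sum_{i,j}(\#U_{i,j})\,\vu_{i,j}.
\end{equation}
Indeed, this holds initially, and each reaction changes both sides by the same vector.
In particular, whenever the first two reactants of~\eqref{rxn:undo-start} or~\eqref{rxn:undo-step} are present, so are the output molecules that the reaction needs.

Call a token $U_{i,j}$ \emph{foreign} if the leader is not $L_i$.
Call a reachable configuration \emph{finished} if its leader is not $L_0$ and it has no input molecules and no foreign tokens.
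No reaction is applicable to a finished configuration, so it is stable.
By~\eqref{eq:invariant} it satisfies $(\vx,\#Y)\in F_h$, so its output is $f(\vx)$.

The initial configuration can reach a finished one: write $(\vx,f(\vx))=\vb_i+\sum_j n_j\vu_{i,j}$, apply~\eqref{rxn:start} once, and apply~\eqref{rxn:step} $n_j$ times for each $j$.
It therefore suffices to show that every unfinished reachable configuration can return to the initial one.
If its leader is not $L_0$, then it has an input molecule or a foreign token, and in the latter case~\eqref{rxn:undo-step} produces an input molecule.
Reaction~\eqref{rxn:undo-start} then turns the leader into $L_0$.
Once the leader is $L_0$, all tokens are foreign, and~\eqref{rxn:undo-step} removes them.
By~\eqref{eq:invariant}, the result is the initial configuration.
\end{proof}

Lemmas~\ref{lem:graph} and~\ref{lem:tame} give one direction of the characterization, and Lemma~\ref{lem:construction} gives the other.

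\begin{theorem}\label{thm:main}
The functions $f:\N^k\to\N^l$ stably computed by CRCs are exactly the semilinear functions.
\end{theorem}

The definition of a CRC allows any number of reactants, but two suffice for our construction.
Replace each reaction $L+S_1+\dots+S_t\to P$ with $t\ge2$, its reactants taken in the order written above, by
\[
L+S_1\rightleftharpoons I_1,\quad I_1+S_2\rightleftharpoons I_2,\quad\dots,\quad I_{t-1}+S_t\to P,
\]
where the $I$'s are new species used only for this reaction and only the last step is irreversible.
An intermediate can always release the molecules it holds, which gives a configuration reachable in the original CRC.
Every original reaction can still be carried out.
Finished configurations still have no applicable reaction, because each first step needs $L_0$, an input molecule, or a foreign token.

\section{Conclusion}

The restriction to semilinear functions comes from two facts: the graph of a computable function is tame, and tameness passes to boundaries.
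Section~\ref{sec:upper} uses only that reachability is reflexive, transitive, and additive, so it applies even to networks with infinitely many reactions over finitely many species.

The same argument also reproves the hard half of the predicate theorem of~\cite{AAE06}.
For $b\in\{0,1\}$, call a configuration \emph{$b$-safe} if no configuration reachable from it contains a species voting $1-b$.
Such configurations are closed downward, and reaching one forces the answer $b$.
If we drop the output coordinates and require $\vc+\N^J$ to be $b$-safe, the proof of Lemma~\ref{lem:graph} shows that the inputs with answer $b$ form a pumpable set.
The ``yes'' inputs are thus tame, and Lemma~\ref{lem:tame} applies.

The CRC of Section~\ref{sec:lower} never holds more than $O(\|\vx\|+1)$ molecules, by~\eqref{eq:invariant}.
It therefore has finitely many reachable configurations on each input, and under stochastic kinetics it halts with the correct output with probability~1.
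It may restart many times, however, and the constructions of~\cite{CDS,DH15} remain the ones to use when speed matters.

\begin{thebibliography}{99}

\bibitem{AADFP06}
D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta.
Computation in networks of passively mobile finite-state sensors.
\emph{Distributed Computing}, 18(4):235--253, 2006.

\bibitem{AAE06}
D.~Angluin, J.~Aspnes, and D.~Eisenstat.
Stably computable predicates are semilinear.
In \emph{PODC 2006}, pages 292--299.

\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
The computational power of population protocols.
\emph{Distributed Computing}, 20(4):279--304, 2007. arXiv:cs/0608084.

\bibitem{BHMV94}
V.~Bruy\`ere, G.~Hansel, C.~Michaux, and R.~Villemaire.
Logic and $p$-recognizable sets of integers.
\emph{Bulletin of the Belgian Mathematical Society}, 1(2):191--238, 1994.

\bibitem{CDS}
H.-L. Chen, D.~Doty, and D.~Soloveichik.
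Deterministic function computation with chemical reaction networks.
\emph{Natural Computing}, 13(4):517--534, 2014. arXiv:1204.4176.

\bibitem{DH15}
D.~Doty and M.~Hajiaghayi.
Leaderless deterministic chemical reaction networks.
\emph{Natural Computing}, 14(2):213--223, 2015. arXiv:1304.4519.

\bibitem{Esparza21}
J.~Esparza.
Population protocols: Beyond runtime analysis.
arXiv:2108.13449, 2021.

\bibitem{EGLM17}
J.~Esparza, P.~Ganty, J.~Leroux, and R.~Majumdar.
Verification of population protocols.
\emph{Acta Informatica}, 54(2):191--215, 2017.

\bibitem{GS66}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific Journal of Mathematics}, 16(2):285--296, 1966.

\bibitem{GRE23}
R.~Guttenberg, M.~Raskin, and J.~Esparza.
Geometry of reachability sets of vector addition systems.
In \emph{CONCUR 2023}. arXiv:2211.02889.

\bibitem{KD26}
R.~Kini and D.~Doty.
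Reverse-robust computation with chemical reaction networks.
arXiv:2604.14355, 2026.

\bibitem{Leroux12}
J.~Leroux.
Vector addition systems reachability problem (a simpler solution).
In \emph{Turing-100}, pages 214--228, 2012.

\bibitem{Leroux13}
J.~Leroux.
Presburger vector addition systems.
In \emph{LICS 2013}, pages 23--32.

\bibitem{Muchnik03}
An.~A. Muchnik.
The definable criterion for definability in Presburger arithmetic and its applications.
\emph{Theoretical Computer Science}, 290(3):1433--1444, 2003.

\bibitem{SSW10}
D.~Soloveichik, G.~Seelig, and E.~Winfree.
DNA as a universal substrate for chemical kinetics.
\emph{Proceedings of the National Academy of Sciences}, 107(12):5393--5398, 2010.

\end{thebibliography}

\end{document}
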